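\documentclass[10pt,twoside]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[theo]{Remark}
\newtheorem{case}{Case}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}

\begin{document}
\title{Eigenform Product Identities Without Machine Computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a new proof of Johnson's theorem that there are exactly 61 identities $h=fg$ among Hecke eigenforms for $\Gamma_1(N)$ of weight at least $2$. The original proof solves a polynomial system by computer for each of 40 Eisenstein series. We examine the identity at the cusp $0$ instead, and replace the eliminations by a functional equation at even level and a parity argument at odd level. The same classical tools prove the 61 identities themselves. Every calculation can be checked by hand.
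\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the solutions of
\[
h=f\cdot g
\]
in which $f$, $g$ and $h$ are modular forms for $\Gamma_1(N)$ and eigenvectors of all the Hecke operators. Duke \cite{Duk99} and Ghate \cite{Gha00} found the 16 solutions of level $1$. For eigenforms away from the level, Ghate \cite{Gha02} studied square-free levels and Emmons \cite{Emm05} prime levels. Johnson \cite{Joh13} settled the problem for all levels and all weights greater than $1$. Our purpose is to give a simpler proof of his theorem.

\begin{rmk}
As in \cite{Joh13}, an identity is regarded as a relation among functions, up to scalars and the order of the factors. Its level is the least $N$ at which it is an identity among eigenforms.
\end{rmk}

\begin{theo}[Johnson]\label{main}
There are exactly 61 identities $h=fg$ in which $f\in\cM_k(N,\psi)$, $g\in\cM_l(N,\vp)$ and $h$ are eigenforms and $k,l>1$. They are the identities of Table \ref{list}.
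\end{theo}

The table also determines the tuples $(N,k,l,\psi,\vp)$ and the number of identities belonging to each. We record this count in Remark \ref{tuples}, with a small correction to its original wording.

\begin{coro}
Exactly 25 identities have $k,l>2$. Sixteen have level $1$, and the other nine have level $3$, $4$ or $5$.
\end{coro}

When $g$ vanishes at $\infty$, Johnson reduces to 40 choices of $f$ and eliminates the unknown coefficients of $g$ by machine for each choice. The sample he prints ends in a sextic with coefficients of about 40 digits. When neither factor vanishes at $\infty$, he uses eight propositions, further elimination and numerical estimates. Xiong's related work \cite{Xio25} on multiplicative power series also rests on computer elimination.

Our proof uses the cusp $0$. At even level, the even part of $fg$ gives a functional equation for $g(z)/g(2z)$, and its limit at $0$ determines $g$. At odd level, the order of an eigenform at $0$ is zero or the reciprocal of an odd integer, so $f$ and $g$ cannot both vanish there. It follows that either both factors are Eisenstein series, in which case a few coefficients settle the matter, or $g$ and $h$ are newforms of square-free level. In the second case, with one exception, $h$ must span an Atkin--Lehner eigenspace. The price is that we quote more of the standard theory than Johnson does, namely newforms, Deligne's bound and Rankin's method. These general results are stated in Section \ref{prelim}.

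Several ingredients are borrowed. The division into two cases, the integrality argument of Section \ref{bern} and the relation \eqref{q4} are Johnson's, and we prove them again here. The orthogonality argument in Proposition \ref{rankin} is that of Duke and Ghate, which Ghate \cite{Gha02} carried to square-free level for weights at least $3$. Li \cite{Li26} recently used it with an Eisenstein series of weight $2$, for Hilbert modular forms of full level. The nonvanishing needed in that weight is proved by the method of Ogg \cite{Ogg69}.

\section{Preliminaries}\label{prelim}
All weights are at least $2$. We write $F=\sum a_F(n)q^n$ and $V_dF(z)=F(dz)$. The symbol $\propto$ means equality up to a nonzero constant. Dirichlet characters are viewed as functions on the integers. The principal character modulo $N$ is $\one_N$, the primitive character attached to $\chi$ is $\chi_0$, and $\chi_D$ is the quadratic character of discriminant $D$.

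An \emph{eigenform} is a nonzero $F\in\cM_w(N,\chi)$ that is an eigenvector of every $T_n$, including those with $(n,N)>1$. Equivalently, $F$ can be \emph{normalized} so that
\[
\sum_{n\ge1}a_F(n)n^{-s}=\prod_p\bigl(1-a_F(p)p^{-s}+\chi(p)p^{w-1-2s}\bigr)^{-1}.
\]
For $\alpha\beta(-1)=(-1)^w$ put
\[
E_w^{\alpha,\beta}=\frac{\delta(\alpha)}{2}L(1-w,\beta)+\sum_{n\ge1}\sum_{d\mid n}\alpha(n/d)\beta(d)d^{w-1}q^n,
\]
where $\delta(\alpha)$ is $1$ for $\alpha=\one_1$ and $0$ otherwise. To $E_2^{\one_1,\one_1}$ we add $1/(8\pi y)$, where $y=\operatorname{Im}z$, so that it transforms with weight $2$. We use the abbreviations
\[
P_w^\chi=\om(w,\chi)E_w^{\one_1,\chi}=1+\om(w,\chi)q+\cdots,\qquad Q_w^\chi=E_w^{\chi,\one_1},
\]
where $\om(w,\chi)=2/L(1-w,\chi)=-2w/B_{w,\chi}$. For $\chi=\one_1$ we write $P_w$ and $\om_w$.

Call $F_0$ \emph{new of level $N_0$} if it is a normalized cuspidal newform of level $N_0$, or a series $E_w^{\alpha,\beta}$ with $\alpha,\beta$ primitive and $N_0$ the product of their conductors. Put $\tilde F_0=F_0$ in the first case and $\tilde F_0=E_w^{\beta,\alpha}$ in the second. Write the Euler factor of $F_0$ at $p$ as $1/\Pi_p(p^{-s})$, with $\Pi_p(X)=\prod(1-\theta X)$ and all $\theta\ne0$. We call these $\theta$ the \emph{roots at $p$}. Finally, for any form of weight $w$ put
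\[
F^*(z)=z^{-w}\,\overline{F(1/\bar z)}.
\]
This is the expansion of $F$ at $0$ with conjugated coefficients, and $(FG)^*=F^*G^*$.

\begin{theo}[{\cite[Chs.~4, 5]{DS05}, \cite[\S\S4.6, 4.7, 7.1, 7.2]{Miy89}, \cite{Del74}}]\label{std}
\hfill
\begin{enumerate}
\item[(a)] Every form on $\Gamma_1(N)$ is a combination of the $V_dF_0$ with $F_0$ new and $dN_0\mid N$. The eigenvalues of $F_0$ are algebraic integers, and those at almost all primes determine $F_0$.
\item[(b)] Roots at $p$ have absolute value $1$ or $p^{w-1}$ if $F_0$ is Eisenstein. If $F_0$ is cuspidal with character $\chi$, they have absolute value $p^{(w-1)/2}$, except that $a_{F_0}(p)^2=\chi_0(p)p^{w-2}$ when $p\,\|\,N_0$ and $\chi_0(p)\ne0$. In the cuspidal case $a_{F_0}(p)=\chi(p)\overline{a_{F_0}(p)}$ for $p\nmid N_0$.
\item[(c)] $F_0^*(N_0z)\propto\tilde F_0(z)$.
\item[(d)] If $\chi$ is primitive of conductor $m>1$, then $P_w^\chi$ vanishes at every cusp of $\Gamma_0(m)$ other than $\infty$.
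\end{enumerate}
\end{theo}

Let $v(F)$ be the least exponent of $q$ in $F^*$. The next proposition computes it. For cusp forms, a description like \eqref{shape} can be found in \cite{STW10}.

\begin{prop}\label{zero}
A normalized eigenform $F\in\cM_w(N,\chi)$ can be written
\begin{equation}\label{shape}
F=\prod_j(1-\theta_jV_{p_j})F_0,
\end{equation}
where $F_0$ is new and, for each $p$, $\prod_{p_j=p}(1-\theta_jX)$ divides $\Pi_p(X)$. For $p\mid N$, the coefficient $a_F(p)$ is zero or a root at $p$. The integer $L_F=N_0\prod p_j$ divides $N$ and has the same prime factors, and $F$ is modular of level $L_F$. Moreover
\begin{equation}\label{tilde}
F^*(L_Fz)\propto\tilde F(z),\qquad\text{where}\quad \tilde F=\prod_j\bigl(1-p_j^w\bar\theta_j^{-1}V_{p_j}\bigr)\tilde F_0.
\end{equation}
The least positive period of $F^*$ is $L_F$. We have $v(F)=0$ if $F_0=Q_w^{\chi_0}$, and $v(F)=1/L_F$ otherwise.
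\end{prop}
\begin{proof}
By Theorem \ref{std}(a), $F=\sum_{d\mid N/N_0}b_dV_dF_0$ for a single $F_0$. Dividing the two Euler products gives
\[
\sum_db_dd^{-s}=\prod_{p\mid N}\frac{\Pi_p(p^{-s})}{1-a_F(p)p^{-s}}.
\]
Each factor is therefore a polynomial in $p^{-s}$, and it is nonconstant if $p\nmid N_0$. This proves the assertions before \eqref{tilde}. From $(V_pG)^*(z)=p^{-w}G^*(z/p)$ we get
\[
\bigl((1-\theta V_p)G\bigr)^*(pz)=-\bar\theta p^{-w}\bigl(1-p^w\bar\theta^{-1}V_p\bigr)G^*(z),
\]
so \eqref{tilde} follows from Theorem \ref{std}(c). The coefficient of $q$ in $\tilde F$ is $1$. Since $|\theta_j|<p_j^w$, its constant term is nonzero exactly when that of $\tilde F_0$ is nonzero.
\end{proof}

We use the notation $F_0$, $L_F$, $\tilde F$ for scalar multiples of $F$ as well. If $a_F(0)\neq0$, then $F_0=E_w^{\one_1,\chi_0}$ and no $\theta_j$ equals $1$. Thus
\begin{equation}\label{const}
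F\propto P_w^\chi\qquad\text{and}\qquad \tilde F=\prod_{p\mid N}\bigl(1-\chi_0(p)pV_p\bigr)Q_w^{\chi_0}.
\end{equation}
In particular $v(P_w^\chi)=0$ if and only if $\chi$ is principal.

Now let $M$ be square-free. We recall the Atkin--Lehner operators $W_d$, $d\mid M$, from \cite{AL70}. On $\Gamma_0(M)$ they are commuting unitary involutions, they permute the cusps simply transitively, and $G|W_p=p^{w/2}V_pG$ if $G$ has level $M/p$. For a choice of signs $\ep=(\ep_p)_{p\mid M}$, listed in increasing order of $p$, let $\cS_w(M)^\ep$ be the corresponding eigenspace in $\cS_w(M)=\cS_w(\Gamma_0(M))$. It has the orthogonal basis
\begin{equation}\label{basis}
H=\prod_{p\mid M/N_0}(1+\ep_pp^{w/2}V_p)H_0,
\end{equation}
where $H_0$ runs over the newforms of level $N_0\mid M$ with sign $\ep_p$ at each $p\mid N_0$. Similarly
\begin{equation}\label{signed}
G_w^\ep=\prod_{p\mid M}\frac{1+\ep_pp^{w/2}V_p}{1+\ep_pp^{w/2}}\,P_w
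\end{equation}
has signs $\ep$, and is holomorphic unless $w=2$ and all signs are $+$. Taking $w=2$ and all signs $-$ gives $P_2^{\one_M}$, which therefore vanishes at no cusp. For a newform $F$ of level $M$ with arbitrary character $\chi=\prod\chi^{(p)}$, we have $F|W_p\propto F'$, where $F'$ is a normalized newform and
\begin{equation}\label{twist}
a_{F'}(n)=\overline{\chi^{(p)}(n)}\,a_F(n)\qquad(p\nmid n);
\end{equation}
see \cite[\S1]{AL78}.

If a matrix of trace $0$ represents $W_d$, it fixes a point $z_0\in\Q(\sqrt{-d})$ of the upper half plane, and
\begin{equation}\label{fixed}
(F|W_d)(z_0)=(-1)^{w/2}F(z_0).
\end{equation}
For $d>3$ every fixed point on $X_0(M)$ arises in this way, since the trace of the matrix is a multiple of $d$ with square less than $4d$. Such matrices exist for $W_M$, with $z_0=i/\sqrt M$, for $W_5$ at level $15$, and for $W_3$ at level $21$. The last two are
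$\left(\begin{smallmatrix}5&-2\\15&-5\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}9&-4\\21&-9\end{smallmatrix}\right)$.

\begin{prop}\label{signs}
\hfill
\begin{enumerate}
\item[(a)] Let $p\in\{3,5,7,13\}$ and $n_w=\dim\cS_w(p)$. The eigenspace of sign $(-1)^{w/2}$ has dimension $\lceil n_w/2\rceil$, and the other has dimension $\lfloor n_w/2\rfloor$.
\item[(b)] $W_5$ and $W_{15}$ act by $-1$ on $\cS_2(15)$, as do $W_3$ and $W_{21}$ on $\cS_2(21)$. Each of these involutions has four fixed points. Also $W_{35}$ acts by $-1$ on $\cS_2(35)$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) Since $X_0(p)$ has genus $0$, there is a basis $F_1,\dots,F_{n_w}$, unique up to scalars, in which $F_j$ has orders $j$ and $n_w+1-j$ at the two cusps. The other zeros of $F_j$ are elliptic points. The operator $W_p$ reverses this basis. The middle element, if there is one, is nonzero at $i/\sqrt p$, and \eqref{fixed} gives its sign.

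(b) The curves $X_0(15)$ and $X_0(21)$ have genus $1$, so an involution with a fixed point is negation for a group law. The space $\cS_2(35)$ has the basis $\eta_5^2\eta_7^2$, $\eta_1\eta_5\eta_7\eta_{35}$, $\eta_1^2\eta_{35}^2$, where $\eta_d=\eta(dz)$. Each has $W_{35}$-eigenvalue $-1$.
\end{proof}

Our last tool is Rankin's theorem \cite[\S\S2, 3]{Shi76}. Let $F,F'$ be newforms with principal character, weights $w,w'$ and levels dividing $M$. Let $u_{p,i}$ and $u'_{p,j}$ be their roots, scaled to absolute value $1$. Then, for $\operatorname{Re}s>1$,
\begin{equation}\label{RS}
L(s,F\times F'):=\prod_{p\nmid M}\prod_{i,j}\frac1{1-u_{p,i}u'_{p,j}p^{-s}}
=L(2s,\one_M)\!\!\sum_{(n,M)=1}\!\frac{a_F(n)a_{F'}(n)}{n^{s-1+(w+w')/2}}.
\end{equation}
This function is entire if $w\neq w'$. If $F=F'$, its only singularity is a simple pole at $s=1$.

\section{Properties of Generalized Bernoulli Numbers}\label{bern}
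We have $|\om_k|=(2\pi)^k/((k-1)!\,\zeta(k))$ for even $k$. Hence $|\om_{k+2}|<|\om_k|/2$ for $k\ge10$. The first values are
\begin{equation}\label{omegas}
\om_2,\om_4,\dots,\om_{14}=-24,\ 240,\ -504,\ 480,\ -264,\ \tfrac{65520}{691},\ -24.
\end{equation}

\begin{prop}\label{integral}
Let $\psi$ be a character modulo $N>1$ with $\psi(-1)=(-1)^k$, and suppose that $\om=\om(k,\psi)$ is an algebraic integer. If $\psi$ is principal, then $k=2$ and $\om=-24/\prod_{p\mid N}(1-p)$. Otherwise $\psi=\psi_0$, and with $m$ its conductor one of the following holds.
\begin{enumerate}
\item[(a)] $(k,\psi,\om)$ is $(3,\chi_{-4},-4)$, $(2,\chi_8,-2)$ or $(2,\chi_{12},-1)$.
\item[(b)] $m\in\{3,5,7,9,13\}$, the pair $(k,\psi)$ is starred in Table \ref{values}, and
\begin{equation}\label{uniform}
\om=\psi(2)+2^{k-1}-\frac{24}{m-1}.
\end{equation}
\end{enumerate}
\end{prop}

\begin{table}[ht]
\caption{Values of $\om(k,\psi)$, with $\xi=\psi(2)$}\label{values}
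\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$k$&$m$&order of $\psi$&$1/\om$&$\om$&\\ \hline
2&5&2&$-1/5$&$-5$&$*$\\
2&7&3&$(3+5\xi+6\xi^2)/7$&$\xi-2$&$*$\\
2&8&2&$-1/2$&$-2$&\\
2&9&3&$(4+7\xi+10\xi^2)/9$&$\xi-1$&$*$\\
2&11&5&$(5+9\xi+14\xi^2+12\xi^3+15\xi^4)/11$&norm $11/5$&\\
2&12&2&$-1$&$-1$&\\
2&13&2&$-1$&$-1$&$*$\\
2&13&3&$2+2\xi+3\xi^2$&$\xi$&$*$\\
2&13&6&$-(11+7\xi)/13$&norm $13/19$&\\
2&15&4&$-1-\xi$&norm $1/2$&\\ \hline
3&3&2&$-1/9$&$-9$&$*$\\
3&4&2&$-1/4$&$-4$&\\
3&5&4&$-(2+\xi)/5$&$\xi-2$&$*$\\
3&7&2&$-8/7$&$-7/8$&\\
3&7&6&$-(5+5\xi-2\xi^2)/7$&$\xi$&$*$\\ \hline
4&5&2&$1$&$1$&$*$\\
5&3&2&$1/3$&$3$&$*$\\ \hline
\end{tabular}
\end{table}

\begin{proof}
First let $\psi$ be primitive of conductor $m\ge3$. The functional equation and the Euler product give
\[
|\om|=\frac{(2\pi)^k}{(k-1)!\,m^{k-1/2}|L(k,\bar\psi)|}\le\frac{(2\pi)^k\zeta(k)}{(k-1)!\,m^{k-1/2}\zeta(2k)}.
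\]
The bound applies to all conjugates of $\om$, so it must be at least $1$. It decreases in $m$, and also in $k$ once $k\geq3$. It is less than $1$ at $(k,m)=(2,16)$, $(3,8)$, $(4,6)$, $(5,4)$ and $(7,3)$. Table \ref{values} lists all the remaining characters. Its entries come from $B_{k,\psi}=m^{k-1}\sum_{a=1}^m\psi(a)B_k(a/m)$ \cite[Ch.~4]{Was97}, which for $k=2$ and $k=3$ expresses $1/\om$ as
\[
\frac1{2m}\sum_{a<m/2}\psi(a)a(m-a)\qquad\text{and}\qquad-\frac1{6m}\sum_{a<m/2}\psi(a)a(m-a)(m-2a).
\]
Formula \eqref{uniform} is read off from the starred rows.

In general $\om(k,\psi_0)=\om\prod_{p\mid N}(1-\psi_0(p)p^{k-1})$. So $\om(k,\psi_0)$ is integral and is divisible by each factor of the product. If $\psi$ is principal and $k\ge4$, then $p^{k-1}-1\le504$. The candidates are $7,26,124,342$ for $k=4$, then $31,242$ for $k=6$, and $127$ for $k=8$. None divides the corresponding $\om_k$. If $\psi$ is not principal and $p\mid N$, $p\nmid m$, the quotient $\om(k,\psi_0)/(1-\psi_0(p)p^{k-1})$ is rational or imaginary quadratic, so its absolute value must be at least $1$. The only such quotients are $-5/3$, $-5/4$, $-9/5$ and, for $m=7$, $(\xi-2)/(1-2\xi)=-(8+3\xi)/7$. None is integral.
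\end{proof}

\section{Proof Preliminaries}
Let $h=fg$ be as in Theorem \ref{main}, and let $M$ be the product of the primes dividing $N$. Since $a_h(1)\ne0$, some factor has a nonzero constant term. By \eqref{const} we may take $f=P_k^\psi$. We impose no order on $k$ and $l$.

\begin{case}\label{c1}
The constant term of $g$ is zero.
\end{case}
\begin{case}\label{c2}
The constant term of $g$ is not zero.
\end{case}

\begin{theo}\label{first}
At most 55 identities belong to Case \ref{c1}.
\end{theo}
\begin{theo}\label{second}
At most six identities belong to Case \ref{c2}.
\end{theo}

Section \ref{exist} proves the 61 identities of Table \ref{list} independently of these bounds, and Theorem \ref{main} follows. Both bounds start from the next two propositions.

\begin{prop}\label{even}
Assume that $N$ is even. Let $c_2$ and $d_2$ be the $T_2$-eigenvalues of $g$ and $h$. Then
\begin{equation}\label{mahler}
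\left(\frac{f(z)}{f(2z)}-1\right)\left(\frac{g(z)}{g(2z)}-c_2\right)=d_2-c_2.
\end{equation}
\end{prop}
\begin{proof}
At even level $T_2F=\sum a_F(2n)q^n$. As series in $q$, the forms $f$, $g$, $h$ therefore have even parts $V_2f$, $c_2V_2g$, $d_2V_2h$. Taking the even part of $h=fg$ gives
\[
d_2\,V_2f\,V_2g=c_2\,V_2f\,V_2g+(f-V_2f)(g-c_2V_2g).\qedhere
\]
\end{proof}

\begin{prop}\label{odd}
Assume that $N$ is odd.
\begin{enumerate}
\item[(a)] If $\psi$ is not principal, then $v(g)=0$ and $L_g$ divides $L_f=L_h$.
\item[(b)] If $\psi$ is principal, then $L_g=L_h$. If also $v(g)>0$, then $L_g=L_h=M$ and $\tilde f\tilde g\propto\tilde h$.
\end{enumerate}
\end{prop}
\begin{proof}
We have $h^*=f^*g^*$. So $v(h)=v(f)+v(g)$, and each of the periods $L_f,L_g,L_h$ divides the least common multiple of the other two.

(a) Here $v(f)=1/L_f$. The equation $1/L_h=1/L_f+1/L_g$ has no solution in odd integers. Thus $v(g)=0$, and $L_h=L_f$.

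(b) Here $L_f=M$ divides both $L_g$ and $L_h$, so $L_g=L_h=tM$ for an integer $t$. By \eqref{tilde}, $\tilde f(tz)\tilde g(z)\propto\tilde h(z)$. If $v(g)>0$ and $t>1$, this forces $a_{\tilde g}(2)=a_{\tilde h}(2)$. For cuspidal $g$ these coefficients are the $T_2$-eigenvalues of $g$ and $h$, which differ by $a_f(1)\neq0$. If $g$ is Eisenstein, then so is $h$, because $f=\prod_{p\mid M}(1-p^{k-1}V_p)(1-p^{k-1})^{-1}P_k$ vanishes at no cusp. Indeed $f|W_d$ has constant term $\prod_{p\mid d}(p^{k/2}-p^{k/2-1})/(1-p^{k-1})$. Then $|a_{\tilde h}(2)|\ge2^{k+l-1}-1>2^{l-1}+1\ge|a_{\tilde g}(2)|$. Hence $t=1$.
\end{proof}

\section{Proof of Theorem \ref{first}}
Write $g=\sum c_nq^n$ and $h=\sum d_nq^n$, with $c_1=d_1=1$. Put $\om=\om(k,\psi)$, $r_p=\psi(p)p^{k-1}$ and $s_2=\vp(2)2^{l-1}$. The coefficients of $q^2$ and $q^3$ give
\begin{equation}\label{q23}
d_2=c_2+\om,\qquad d_3=c_3+\om(c_2+1+r_2).
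\end{equation}
So $\om$ is an algebraic integer, and Proposition \ref{integral} applies when $N>1$. Since $c_4=c_2^2-s_2$ and $d_4=d_2^2-2r_2s_2$, the coefficient of $q^4$ gives
\begin{equation}\label{q4}
\om\bigl(\om+(1-r_2)c_2-c_3-1-r_3\bigr)=(2r_2-1)s_2.
\end{equation}

\begin{prop}\label{p9}
At most nine identities have even level.
\end{prop}
\begin{proof}
By \eqref{mahler}, $f$ and $c_2$ determine $g$. Indeed the quotient of two solutions is a power series $1+\cdots$ fixed by $q\mapsto q^2$, and so equals $1$.

As $y\to0$ we have $F(iy)\sim Cy^{-w}e^{-2\pi v(F)/y}$. Thus $F(iy)/F(2iy)$ tends to $2^w$ if $v(F)=0$, and to $0$ otherwise. Let $\rho\in\{0,2^l\}$ be this limit for $g$. Recall that $|c_2|\le2^{l-1}$ and $|d_2|\le2^{k+l-1}$.

If $\psi$ is not principal, the limit of \eqref{mahler} is $c_2=\rho+\om$, and $\om\in\{-4,-2,-1\}$ determines $f$. There are three possibilities with $\rho=0$. If $\rho=2^l$, then $2^{l-1}\le|\om|$, which leaves $(\om,l)=(-4,2),(-4,3),(-2,2)$.

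If $\psi$ is principal, then $k=2$ and the limit is $c_2=\rho-\om/3$. Hence $3\mid\om$, and $(M,\om)$ is $(2,24)$, $(6,-12)$, $(10,-6)$ or $(30,3)$. If $\rho=2^l$, then $2c_2+d_2=3\cdot2^l$, which forces $c_2=2^{l-1}=\om/3$. So $M=2$ and $l=4$. If $\rho=0$ and $3\mid M$, then \eqref{q4} gives $c_3=\om+c_2-1$. For $M=6$ we get $d_3=-69$, and for $M=30$ we get $d_2=2$, $d_3=1$. Theorem \ref{std}(b) allows neither for a form of weight at least $4$. Only $M=2$ and $M=10$ remain, and the total is nine.
\end{proof}

For the rest of this section $N$ is odd.

\begin{prop}\label{p24}
At most 24 identities have $\psi$ not principal.
\end{prop}
\begin{proof}
We are in case (b) of Proposition \ref{integral}. By Proposition \ref{odd}(a), $g_0=Q_l^{\vp_0}$ and $L_g\mid m=L_h$. So $c_2=\vp(2)+2^{l-1}$, and \eqref{uniform} gives
\[
d_2=\psi(2)+\vp(2)+e,\qquad e=2^{k-1}+2^{l-1}-\frac{24}{m-1}.
\]
By Theorem \ref{std}(d), $h$ is a cusp form. Therefore $d_2=\psi\vp(2)\bar d_2$, which says that
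\begin{equation}\label{real}
e=0\qquad\text{or}\qquad\psi\vp(2)=1.
\end{equation}
For $m=9$ the number $e$ is odd, so $\vp=\bar\psi$. The other values of $m$ are prime. In every case, then, $L_g=m$ and $\tilde f\tilde g\propto\tilde h$. Write $\tilde g\propto1+\om'q+\cdots$. The coefficient of $q^2$ shows that $\om'=d_2-\psi(2)-2^{k-1}$ is an algebraic integer.

If $\vp$ is not principal, then $g=Q_l^\vp$ and $\om'=\om(l,\vp)$. So $(l,\vp)$ is also starred in Table \ref{values}. If $\vp$ is principal, the vanishing of $g$ at $\infty$ gives $g=(1-V_m)E_l^{\one_1,\one_1}=Q_l^{\one_m}$, and holomorphy gives $l\ge4$. Then $\om'=\om_l/(1-m^l)$, and $|\om_l|\le504$ forces $(m,l)=(3,4)$.

Condition \eqref{real} now leaves the following 30 products $P_k^\psi Q_l^\vp$.
\[
\begin{array}{c|c|c|c}
m&e=0&e\ne0,\ \psi\vp(2)=1&\text{number}\\ \hline
3&(k,l)=(3,4)&k,l\in\{3,5\}&1+4\\
5&\{k,l\}=\{2,3\}&k,l\in\{2,4\}\text{ or }k=l=3&4+6\\
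7&k=l=2&\{k,l\}=\{2,3\}\text{ or }k=l=3&4+6\\
9&&k=l=2&2\\
13&&k=l=2&3
\end{array}
\]
Six of them violate \eqref{q4}. They have $k=l$, $\vp=\bar\psi$ and $\om=\xi=\psi(2)$, and the two sides of \eqref{q4} are as follows.
\[
\begin{array}{c|c|c|c|c|c|c|c}
m&k&\text{order of }\xi&c_2&c_3&r_3&\text{left}&\text{right}\\ \hline
5&4&2&7&26&-27&64&136\\
7&3&3&4+\xi^2&9-\xi&-9\xi^2&24+4\xi&36+4\xi\\
13&2&2&1&4&3&6&10\\
13&2&3&2+\xi^2&3+\xi^2&3\xi&6+2\xi&10+2\xi
\end{array}
\]
This leaves 24.
\end{proof}

From now on $\psi$ is principal. Either $M=1$, or $f=P_2^{\one_M}$ and $\prod_{p\mid M}(p-1)$ divides $24$. In the second case
\[
M\in\{3,5,7,13,15,21,35,39\}.
\]

\begin{prop}\label{p2}
If $g$ is not a cusp form, then $(M,g)$ is $(3,Q_3^{\chi_{-3}})$ or $(5,Q_2^{\chi_5})$.
\end{prop}
\begin{proof}
Here $M>1$, and $h$ is Eisenstein because $f$ vanishes at no cusp. So $|\om|=|d_2-c_2|\ge2^{l+1}-2^{l-1}-2\ge4$, and $M$ is prime. If $v(g)>0$, then $g$ has level $M$ by Proposition \ref{odd}(b) and vanishes at both cusps, a contradiction. Hence $g_0=Q_l^{\vp_0}$, $h_0=Q_{l+2}^{\vp_0}$ and $\om=3\cdot2^{l-1}$. This gives $(M,l)=(3,3)$ or $(5,2)$. Since $2$ is a primitive root modulo all powers of $3$ and $5$, the value $\vp(2)$ determines $\vp$.

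For $M=3$ the character $\vp$ is odd, so $c_3\in\{0,9\}$ and $d_3\in\{0,81\}$. By \eqref{q23}, $d_3-c_3=12(7+\vp(2))$. Thus $\vp(2)=-1$ and $c_3=9$, as required. For $M=5$ the same equation reads $24=6(5+\vp(2))$. So $g$ is $Q_2^{\chi_5}$ or $(1-5V_5)Q_2^{\chi_5}$. As $fQ_2^{\chi_5}=Q_4^{\chi_5}$ (Section \ref{exist}), the second choice gives $d_5=120$, contrary to Theorem \ref{std}(b).
\end{proof}

\begin{prop}\label{p1}
If $g$ is a cusp form, then $g$ and $h$ are newforms of level $M$. The character $\vp$ is principal unless $g$ spans $\cS_3(7,\chi_{-7})$.
\end{prop}
\begin{proof}
We may assume $M>1$. Then $\tilde f\propto f$ by \eqref{const}, so Proposition \ref{odd}(b) gives $L_g=L_h=M$ and
\[
f\cdot(g-\tilde g)=h-\tilde h.
\]
Suppose that $g\neq g_0$, and let $1-\theta V_p$ be its factor in \eqref{shape} with least $p$. As $M$ is square-free, $p$ does not divide the level of $g_0$. So $|\theta|^2=p^{l-1}$ and $g-\tilde g=(p-1)\theta q^p+\cdots$. The same holds for $h$, but with $|\theta|^2=p^{l+1}$. The leading terms can never agree, so both sides vanish and $g$, $h$ are new.

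Next apply $W_p$ to $h=fg$. In the notation of \eqref{twist} we obtain $h'=fg'$, whose coefficient of $q^2$ gives $\overline{\vp^{(p)}(2)}\,\om=\om$. Thus $\vp^{(p)}(2)=1$ for each $p\mid M$. Since $2$ is a primitive root modulo $3$, $5$ and $13$, and has order $3$ modulo $7$, either $\vp$ is principal or $\vp_0=\chi_{-7}$.

Let $\vp_0=\chi_{-7}$. Then $c_2$ is real, and hence so are $c_3$ and $d_3$, by \eqref{q4} and \eqref{q23}. But $\chi_{-7}(3)=-1$, so Theorem \ref{std}(b) forces $3\nmid M$ and $c_3=d_3=0$. Now \eqref{q23} gives $c_2=-3$, and \eqref{q4} becomes $\om(\om-1)=3\cdot2^{l-1}$. This excludes $M=35$, where $\om=-1$. For $M=7$ it gives $l=3$, and $\cS_3(7,\chi_{-7})$ is one dimensional.
\end{proof}

It remains to treat newforms with principal character. Put $w=k+l$ and let $\ep$ be the signs of $h$. Then $g$ has signs $-\ep$.

\begin{prop}\label{rankin}
The space $\cS_w(M)^\ep$ is spanned by $h$.
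\end{prop}
\begin{proof}
The orthogonal basis \eqref{basis} contains $h$, so it suffices to show that $\langle fg,H\rangle\ne0$ for each of its members $H$. Let $\cE_s=\sum y^s|_k\gamma$, summed over $\Gamma_\infty\backslash\Gamma_0(M)$. This series is regular at $s=0$, after analytic continuation if $k=2$, and $\cE_0=\prod_{p\mid M}\frac{p^kV_p-1}{p^k-1}P_k$ \cite[\S7.2]{Miy89}. We claim that
\[
f=\cE_0\,\big|\prod_{p\mid M}(1-W_p).
\]
For $M=1$ this is clear. For $M>1$ we have $\cE_0=P_2|\prod\frac{pW_p-1}{p^2-1}$ and $f=P_2|\prod\frac{W_p-1}{p-1}$, and the claim follows from $(pW_p-1)(1-W_p)=(p+1)(W_p-1)$.

Since $g$ and $H$ have opposite signs, each term in the expansion of $\prod(1-W_p)$ contributes $\langle\cE_0g,H\rangle$ to $\langle fg,H\rangle$. Unfolding $\cE_s$ gives
\[
\langle fg,H\rangle\propto D(w-1),\qquad D(s)=\sum c_na_H(n)n^{-s}.
\]
The Euler factor of $D$ at $p\mid M$ is $1/\Pi_p(X)$ or $(1+\ep_pp^{w/2}X)/\Pi_p(X)$, where $X=c_pp^{-s}$ and $\Pi_p$ belongs to $H_0$. At $s=w-1$ we have $|X|=p^{l/2-w}<p^{-w/2}$, so this factor is finite and nonzero. By \eqref{RS} it remains to see that $L(k/2,g\times H_0)\ne0$. For $k>2$ this follows from the Euler product.

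For $k=2$ consider
\[
Z(s)=L(s,g\times g)\,L(s,g\times H_0)^2\,L(s,H_0\times H_0).
\]
The coefficient of $p^{-js}$ in $\log Z$ is $1/j$ times the square of a real number, namely the sum of the $j$th powers of the four scaled roots. So $Z$ has nonnegative coefficients. If $L(1,g\times H_0)=0$, then $Z$ is entire, and by Landau's theorem its Dirichlet series converges everywhere. So does the subseries given by one Euler factor. This is absurd, as that factor has a pole.
\end{proof}

\begin{prop}\label{p19}
At most 19 identities have $g$ cuspidal and $\vp$ principal.
\end{prop}
\begin{proof}
By Proposition \ref{rankin}, the data $(M,k,l,\ep)$ determine the identity. For $M=1$, multiplication by $f$ embeds $\cS_l(1)$ in the one dimensional space $\cS_w(1)$. So $l,w\in\{12,16,18,20,22,26\}$ and $w-l\ge4$, which gives 12 pairs.

For $p=3,5,7,13$ we have $n_2=0$. For even $w\ge4$, the dimension $n_w$ is respectively
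\[
\lfloor w/3\rfloor-1,\qquad2\lfloor w/4\rfloor-1,\qquad2\lfloor w/3\rfloor-1,\qquad2\lfloor w/4\rfloor+2\lfloor w/3\rfloor-1
\]
\cite[Theorem 3.5.1]{DS05}. If $M=p$, Proposition \ref{signs}(a) requires $1\le n_l\le n_{l+2}\le2$ or $2\le n_l\le n_{l+2}\le3$, according to the sign. The solutions are
\[
(M,l)=(3,6),\ (3,8),\ (5,4)\qquad\text{and}\qquad(3,10),\ (3,12),\ (5,8),\ (7,6).
\]
Both eigenspaces of $\cS_{12}(3)$ contain an oldform, so the one dimensional one contains no newform. This removes $(3,10)$ and $(3,12)$, and leaves five.

If $M$ is composite, then $\cS_w(p)^{\ep_p}=0$ for each $p\mid M$, since $\cS_w(M)^\ep$ contains no oldform. This is impossible for $p=13$, so $M\ne39$. For $M=35$ it forces $w=4$ and $\ep=(-,-)$. Then $g|W_{35}=g$, contrary to Proposition \ref{signs}(b). For $M=21$ it forces $w=4$, so $g$ spans $\cS_2(21)$. For $M=15$, either $w=6$ and $\ep=(+,+)$, or $w=4$ and $g|W_5=g$. Proposition \ref{signs}(b) excludes the second alternative. The total is $12+5+2$.
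\end{proof}

Together these propositions allow at most $9+24+2+1+19=55$ identities.

\section{Proof of Theorem \ref{second}}
By \eqref{const}, the identity is $P_k^\psi P_l^\vp=P_{k+l}^{\psi\vp}$. If $N$ were even, then $c_2=d_2=1$ in \eqref{mahler}, and $f$ or $g$ would be constant. So $N$ is odd. By Proposition \ref{odd}(a), one of the characters is principal, and we may assume that it is $\psi$.

\begin{prop}
If $\vp$ is principal, then $N=1$ and $\{k,l\}$ is $\{4,4\}$, $\{4,6\}$, $\{4,10\}$ or $\{6,8\}$.
\end{prop}
\begin{proof}
The constant term of $(P_w^{\one_M})^*$ is $\prod_{p\mid M}(1-p^{-1})/(1-p^{w-1})$. Hence
\[
\prod_{p\mid M}\frac{(1-p^{-1})(p^{k+l-1}-1)}{(p^{k-1}-1)(p^{l-1}-1)}=\pm1.
\]
Every factor exceeds $1$, so $M=1$. The coefficient of $q$ now gives $\om_k+\om_l=\om_{k+l}$. Take $4\le k\le l$. The inequality $|\om_{j+2}|<|\om_j|/2$ for $j\ge10$ rules out $k\ge10$. Thus $|\om_k|\ge240$, which rules out $l\ge12$. The nine remaining pairs are decided by \eqref{omegas}.
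\end{proof}

\begin{prop}
If $\vp$ is not principal, then $(M,k,l,\vp)$ is $(3,2,3,\chi_{-3})$ or $(5,2,2,\chi_5)$.
\end{prop}
\begin{proof}
Proposition \ref{odd}(b) gives $\tilde f\tilde g\propto\tilde h$. By \eqref{const},
\[
\tilde f\propto1+\om'\bigl(q+(1+2^{k-1})q^2+\cdots\bigr),\qquad\om'=\om_k\Big/\prod_{p\mid M}(1-p),
\]
and $a_{\tilde h}(n)-a_{\tilde g}(n)=n^{l-1}(n^k-1)$ for $n=2,3$. Therefore
\[
2^{l-1}(2^k-1)=\om',\qquad3^{l-1}(3^k-1)=\om'\bigl(\vp(2)+2^{l-1}+1+2^{k-1}\bigr).
\]
The first equation says that $2^{l-1}\prod_{p\mid M}(1-p)=\om_k/(2^k-1)$. The right side is $-8,16,-8$ for $k=2,4,6$, and has absolute value less than $2$ for $k\ge8$. So
\[
(M,k,l)=(3,2,3),\ (5,2,2),\ (15,4,2),\ (3,6,3)\ \text{or}\ (5,6,2).
\]
The second equation then gives $\vp(2)=-1,\,-1,\,-3,\,-11,\,-53/3$ respectively. Only the first two values are possible, and they determine $\vp$.
\end{proof}

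\section{Eigenform Product Identities}\label{exist}
In Table \ref{list}, $\Delta_{w,N,\chi}$ is the normalized generator of $\cS_w(N,\chi)$, and a principal $\chi$ is omitted. Each of these spaces is one dimensional by the dimension formula \cite{CO77}, so its generator is an eigenform. The form $\Phi_{w,M}^\ep$ is the normalized generator of $\cS_w(M)^\ep$. We show below that it exists and is a newform. The Eisenstein series in the table are eigenforms, since they are holomorphic, are of the form \eqref{shape} and have the required Euler products. We use the valence formula: a nonzero form in $\cM_w(N,\chi)$ has $\frac{wN}{12}\prod_{p\mid N}(1+p^{-1})$ zeros on $X_0(N)$.

\emph{Products that are Eisenstein series.} The four of level $1$ lie in one dimensional spaces. At levels $2$, $3$ and $5$ the number of zeros is $3/2$, $5/3$ and $2$. At levels $2$ and $3$ the two sides agree through $q$; the only calculation is $12-9=3$. At level $5$ they agree through $q^2$, because
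\[
(1+6q+18q^2)(1-5q+5q^2)\equiv1+q-7q^2,\qquad(1+6q)(q+q^2)\equiv q+7q^2\pmod{q^3}.
\]

\emph{Products of type $\Delta$.} Each left side is a normalized cusp form of level $N$, either because a factor is cuspidal or by Theorem \ref{std}(d). This proves the identity whenever $\Delta$ has level $N$. In three cases it has level $N/2$, with $N=4,8,12$. There we use
\begin{align*}
\Delta_{3,8,\chi_{-8}}&=\eta_1^2\eta_2\eta_4\eta_8^2=q-2q^2+\cdots,&\Delta_{5,4,\chi_{-4}}&=\eta_1^4\eta_2^2\eta_4^4=q-4q^2+\cdots,\\
\Delta_{4,6}&=(\eta_1\eta_2\eta_3\eta_6)^2=q-2q^2-3q^3+\cdots,&\Delta_{8,2}&=\eta_1^8\eta_2^8=q-8q^2+\cdots,\\
E_2^{\chi_{-3},\chi_{-4}}&=q-q^2-3q^3+\cdots,&P_2^{\chi_{12}}&=1-q-q^2-\cdots.
\end{align*}
The differences of the two sides vanish at $\infty$ to order at least $3,3,4$. They also vanish at the $2,3,5$ other cusps, all of which are regular. This exceeds the permitted $4,5,8$ zeros.

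\emph{Products of type $\Phi$ at prime level.} The eigenspaces are one dimensional by Proposition \ref{signs}(a), and are new because the weights are less than $12$. Multiplication by $P_2^{\one_p}$ reverses the sign, which proves three of the identities. The fourth follows from the others at level $3$, as $P_5^\chi Q_5^\chi=P_2^{\one_3}P_3^\chi Q_5^\chi=P_2^{\one_3}\Delta_{8,3}$.

\emph{Products of type $\Phi$ at levels $10$, $15$ and $21$.} We claim that $\cS_6(10)^{++}$, $\cS_6(15)^{++}$ and $\cS_4(21)^{+-}$ have dimension at most $1$. Otherwise some nonzero element vanishes twice at $\infty$, and hence twice at all four cusps. By \eqref{fixed} it also vanishes at the fixed points of $W_M$, and for $M=15$ at those of $W_5$. These points are not elliptic for $\Gamma_0(M)$. Since $X_0(10)$ has genus $0$, and by Proposition \ref{signs}(b), there are $2$, $8$ and $4$ of them. This gives $10$, $16$ and $12$ zeros, where only $9$, $12$ and $32/3$ are permitted.

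On the other hand $\cS_4(10)^{--}$, $\cS_4(15)^{--}$ and $\cS_2(21)^{-+}$ are nonzero. For the last space this is Proposition \ref{signs}(b). For the first two, take $G_2^{+-}G_2^{-+}-G_4^{--}$ in the notation of \eqref{signed}. It vanishes at $\infty$, and so at every cusp. Its coefficient of $q$ is $6-\frac{10}3$ for $M=10$ and $\frac72-\frac54$ for $M=15$.

Multiplication by $P_2^{\one_M}$ embeds these three spaces in the previous three, so all six are one dimensional. They contain no oldforms. Indeed the only nonzero spaces that could contribute are $\cS_4(5)$, $\cS_4(7)$, $\cS_6(3)$ and $\cS_6(5)$, and their sign $(-1)^{w/2}$ is the wrong one. This completes the proof of Theorem \ref{main}.

\begin{table}[ht]
\caption{Eigenform product identities. In each block $P=P_2^{\one_N}$, and $\psi,\vp$ run over the characters modulo $N$ of the stated order.}\label{list}
\small
\renewcommand{\arraystretch}{1.4}
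\begin{tabular}{|c|c|l|c|}
\hline
$N$&Characters&\multicolumn{1}{c|}{Identities}&Number\\ \hline\hline
1&&$P_4^2=P_8$,\quad $P_4P_6=P_{10}$,\quad $P_4P_{10}=P_6P_8=P_{14}$&4\\
&&$P_k\Delta_{l,1}=\Delta_{k+l,1}$ for $k\ge4$ and&\\
&&\qquad $l,\,k+l\in\{12,16,18,20,22,26\}$&12\\ \hline
2&&$PQ_4^{\one_2}=Q_6^{\one_2}$,\quad $P\Delta_{8,2}=\Delta_{10,2}$&2\\ \hline
3&$\chi=\chi_{-3}$&$PP_3^\chi=P_5^\chi$,\quad $PQ_3^\chi=Q_5^\chi$&2\\
&&$P_3^\chi Q_3^\chi=\Delta_{6,3}$,\quad $P_3^\chi Q_4^{\one_3}=\Delta_{7,3,\chi}$&2\\
&&$P_3^\chi Q_5^\chi=P_5^\chi Q_3^\chi=P\Delta_{6,3}=\Delta_{8,3}$&3\\
&&$P_5^\chi Q_5^\chi=P\Delta_{8,3}=\Phi_{10,3}^-$&2\\ \hline
4&$\chi=\chi_{-4}$&$P_3^\chi E_2^{\one_2,\one_2}=\Delta_{5,4,\chi}$,\quad $P_3^\chi Q_3^\chi=\Delta_{6,4}$&2\\
&&$P_3^\chi\Delta_{5,4,\chi}=\Delta_{8,2}$&1\\ \hline
5&$\chi=\chi_5$&$PP_2^\chi=P_4^\chi$,\quad $PQ_2^\chi=Q_4^\chi$,\quad $P_2^\chi Q_2^\chi=\Delta_{4,5}$&3\\
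&$\psi$ of order 4&$P_2^\chi Q_3^\psi=P_3^\psi Q_2^\chi=\Delta_{5,5,\bar\psi}$&4\\
&&$P_2^\chi Q_4^\chi=P_4^\chi Q_2^\chi=P_3^\psi Q_3^{\bar\psi}=P\Delta_{4,5}=\Delta_{6,5}$&5\\
&&$P\Phi_{8,5}^-=\Phi_{10,5}^+$&1\\ \hline
7&$\chi=\chi_{-7}$&$P_2^\psi Q_2^\vp=\Delta_{4,7,\psi\vp}$,\quad $P\Phi_{6,7}^+=\Phi_{8,7}^-$&5\\
&$\psi,\vp$ of order 3&$P_2^\psi Q_3^{\chi\bar\psi}=P_3^{\chi\bar\psi}Q_2^\psi=P\Delta_{3,7,\chi}=\Delta_{5,7,\chi}$&5\\ \hline
8&$\chi=\chi_8$&$P_2^\chi Q_2^\chi=\Delta_{4,8}$,\quad $P_2^\chi\Delta_{3,8,\chi_{-8}}=\Delta_{5,4,\chi_{-4}}$&2\\ \hline
9&$\psi$ of order 3&$P_2^\psi Q_2^{\bar\psi}=\Delta_{4,9}$&2\\ \hline
10&&$P\Phi_{4,10}^{--}=\Phi_{6,10}^{++}$&1\\ \hline
12&&$P_2^{\chi_{12}}E_2^{\chi_{-3},\chi_{-4}}=\Delta_{4,6}$&1\\ \hline
15&&$P\Phi_{4,15}^{--}=\Phi_{6,15}^{++}$&1\\ \hline
21&&$P\Delta_{2,21}=\Phi_{4,21}^{+-}$&1\\ \hline
\end{tabular}
\end{table}

\begin{rmk}\label{tuples}
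Johnson also counts the tuples $(N,k,l,\psi,\vp)$ with $l\ge k$. The 18 identities with $l=k$ give 18 tuples. Each carries one identity, except for four pairs $(N,k,k,\psi,\vp)$, $(N,k,k,\vp,\psi)$, with $(N,k)=(5,2),(5,3),(7,2),(9,2)$, each of which shares two.

Each of the 43 identities with $l>k$ is determined by its tuple together with a record of which factors vanish at $\infty$. This gives Johnson's total of $18+43=61$. The record is needed. Without it there are only 36 tuples with $l>k$, since two at level $3$, three at level $5$ and two at level $7$ carry two identities each. The products $P_3^\chi Q_5^\chi$ and $Q_3^\chi P_5^\chi$ are an example.

Our list agrees with the one in the arXiv version of \cite{Joh13}. There the identity of level $12$ is entered under $N=6$, and the scalar $\zeta_6+3$ should read $\zeta_6-3$.
\end{rmk}

\end{document}
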